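\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\bigo}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Topology of quantum phase space\\ without barcodes or nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
How much machinery does it take to read the homology of a phase space from
quantum measurements? Polterovich showed, using the stability of barcodes,
that the statistics of repeated registration determine this homology. We give
a direct proof, under weaker hypotheses. It consists of a trace inequality,
two maps and two explicit homotopies.
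\end{abstract}

\tableofcontents

\section{Introduction}

The correspondence principle suggests that the shape of a classical phase
space should be visible in quantum statistics when the Planck constant
$\hbar$ is small. Polterovich \cite{P} made this precise as follows. Scatter
finitely many sensors over a closed symplectic manifold $M$, set their range
to a value $s$, and let them register the same quantum particle twice. Join
two sensors by an edge if they respond one after the other with probability at
least $\hbar^m$, and fill in all cliques. This gives a simplicial complex
$Q_s$. The main theorem of \cite{P} says that, for suitable $a<b$, the image of
$H(Q_a)$ in $H(Q_b)$ is isomorphic to the homology $H(M)$.

The proof in \cite{P} uses the product formula for Toeplitz operators to
identify $Q_s$ with a classical complex. It then interleaves the latter with
the Vietoris-Rips and \v{C}ech filtrations, and appeals to the nerve theorem
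and to the normal form and stability theorems for persistence modules. The
proof in this note uses none of these tools. It has three steps.

\begin{itemize}
\item[{\bf 1.}] Nearby sensors are joined in $Q_s$, by positivity and the
Cauchy-Schwarz inequality. Distant sensors are not joined.
\item[{\bf 2.}] A partition of unity maps $M$ to $Q_a$, and geodesic cones map
$Q_b$ back to $M$.
\item[{\bf 3.}] The round trip from $M$ deforms to the identity along short
geodesics. The round trip from $Q_a$ deforms to the inclusion along straight
segments in $Q_b$.
\end{itemize}

\noindent
The maps in the second step are classical \cite{GP,Ha,Pe}. The saving comes
from applying them directly to the pair $Q_a\subset Q_b$, where the gap between
the two ranges leaves room for a linear homotopy. Apart from textbook geometry
and topology, we quote only the two basic estimates of the Bergman kernel
that come with the construction of the quantization.

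Section \ref{sec-model} describes the measurement, and Section \ref{sec-result}
states the theorem. The topological part of the proof is in Section
\ref{sec-top} and the quantum part in Section \ref{sec-quant}. Earlier work is
discussed in Sections \ref{subsec-nerve} and \ref{sec-disc}.

\section{Registration: the model}\label{sec-model}

Let $(M^{2n},\omega)$ be a closed symplectic manifold with $[\omega]/2\pi$
integral. Write $\nu$ for the Liouville measure and put $\mu=\nu/\nu(M)$. The
Berezin-Toeplitz quantization provides, for $\hbar=1/k$ with $k$ a large
integer, a finite-dimensional space $\Hilb_\hbar$ of smooth sections of a
Hermitian line bundle over $M$, with the $L^2(\nu)$ scalar product. A smooth
real function $f$ defines a Hermitian operator $T_\hbar(f)$ on $\Hilb_\hbar$ by
\begin{equation}\label{eq-toeplitz}
\langle T_\hbar(f)u,v\rangle=\int_M f(x)\,\bigl(u(x),v(x)\bigr)\,d\nu(x)\;.
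\end{equation}
We use the normalized trace $\tau(A)=\tr(A)/\dim\Hilb_\hbar$.

In the model of \cite{P}, a measuring device is a finite smooth partition of
unity on $M$. Let $f,g$ be two of its members, and put $F=T_\hbar(f)$,
$G=T_\hbar(g)$. The particle starts in the maximally mixed state
$\rho=\id/\dim\Hilb_\hbar$ and is registered twice. By the L\"uders rule, the
outcome ``first $f$, then $g$'' has probability
$\tr(GF^{1/2}\rho F^{1/2})$, that is,
\begin{equation}\label{eq-prob}
p_\hbar(f,g)=\tau\bigl(T_\hbar(f)T_\hbar(g)\bigr)\;.
\end{equation}
We will not need the limit of this probability. The following cruder
information is enough. As usual, $\bigo(\hbar^\infty)$ means $\bigo(\hbar^N)$
for every $N$.

\begin{prop}\label{prop-prob}
Let $f,g:M\to[0,1]$ be smooth.
\begin{itemize}
\item[{\rm (i)}] If $fg\not\equiv0$, then $\liminf_{\hbar\to0}p_\hbar(f,g)>0$.
\item[{\rm (ii)}] If $\supp f\cap\supp g=\emptyset$, then
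$p_\hbar(f,g)=\bigo(\hbar^\infty)$.
\end{itemize}
\end{prop}

\noindent
We prove this in Section \ref{sec-quant}.

\section{Homology from registration data}\label{sec-result}

Equip $M$ with a Riemannian metric, with distance $d$ and open balls $B(x,t)$.
Call a set \emph{convex} if any two of its points are joined in $M$ by exactly
one minimal geodesic, and this geodesic stays in the set. As in \cite{P}, let
$r'>0$ be such that all balls of radius $4r'$ are convex normal neighbourhoods
of their centers. Then all smaller balls are convex too.\footnote{We recall
why. Put $R=4r'$. By normality, geodesics of length $\leq R$ are minimal. Given
$p\in B(x,R)\setminus B(x,t)$, prolong the minimal geodesic from $p$ to $x$
until it has length $R$, and call its endpoint $q$. Then $d(q,p)=R$ and
$d(q,x)\leq R-t$, so $B(q,R)$ contains $B(x,t)$ and misses $p$. Hence $B(x,t)$
is an intersection of convex balls of radius $R$.}

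The sensors form a finite set $Z\subset M$ such that
$M=\bigcup_{z\in Z}B(z,r/2)$, where $r>0$. Fix $\lambda>1$ and two ranges
\begin{equation}\label{eq-ab}
a,b\in[\,2r\lambda,\;2r'/\lambda\,]\qquad\text{with}\qquad
b/a\geq\lambda^2+\tfrac14\;.
\end{equation}
For each $s\in\{a,b\}$, let $\{f^{(s)}_z\}_{z\in Z}$ be a smooth partition of
unity satisfying the support condition of \cite{P}.

\medskip
\noindent
{\bf Assumption $\spadesuit$:} For all $z\in Z$ and $s\in\{a,b\}$,
$$B\bigl(z,s/(2\lambda)\bigr)\subset\supp f^{(s)}_z\subset B(z,\lambda s/2)\;.$$

\noindent
Fix $m>0$. The complex $Q_s=Q_{m,\hbar,s}$ has vertex set $Z$, and its
simplices are the non-empty sets $\sigma\subset Z$ such that
$$p_\hbar\bigl(f^{(s)}_z,f^{(s)}_w\bigr)\geq\hbar^m
\quad\text{for all distinct } z,w\in\sigma\;.$$
Let $H$ denote homology with coefficients in any abelian group.

\begin{thm}\label{thm-main}
For all sufficiently small $\hbar$ we have $Q_a\subset Q_b$, and the image of
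the induced map $H(Q_a)\to H(Q_b)$ is isomorphic to $H(M)$, degree by degree.
\end{thm}

This contains the main theorem of \cite[Section 3]{P}. There the coefficients
form a field (over which our isomorphism is linear), and $b/a>4\lambda^2$, which
implies the inequality in \eqref{eq-ab}. Two further hypotheses of \cite{P} are
not needed here: the monotonicity $(\clubsuit)$ of the supports in $s$, and the
condition $(\diamondsuit)$, imposed for $m\geq1$, that supports with disjoint
interiors be disjoint.

\section{Two maps and two homotopies: proofs}\label{sec-top}

Since $r\leq a/(2\lambda)$, condition \eqref{eq-ab} gives the chain
\begin{equation}\label{eq-scales}
r<a/\lambda<\lambda a<\lambda a+r/2\leq b/\lambda<\lambda b<4r'\;.
\end{equation}
Nothing else about the constants will be used.

\subsection{The size of simplices}

\begin{prop}\label{prop-size}
For all sufficiently small $\hbar$, all $s\in\{a,b\}$ and all non-empty
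$\sigma\subset Z$,
$$\diam\sigma<s/\lambda\;\;\Longrightarrow\;\;
\sigma\text{ is a simplex of }Q_s\;\;\Longrightarrow\;\;
\diam\sigma<\lambda s\;.$$
\end{prop}

\begin{proof}
All three conditions are checked on pairs, and there are finitely many pairs.
So fix distinct $z,w\in Z$ and put $f=f^{(s)}_z$, $g=f^{(s)}_w$.

If $d(z,w)\geq\lambda s$, the supports of $f$ and $g$ are disjoint by
$(\spadesuit)$. Proposition \ref{prop-prob}(ii) gives $p_\hbar(f,g)<\hbar^m$ for
small $\hbar$.

If $d(z,w)<s/\lambda$, the balls of radius $s/(2\lambda)$ about $z$ and $w$
meet in a non-empty open set $W$, which lies in both supports. Since
$W\subset\supp f$, the open set $W\cap\{f>0\}$ is non-empty. It lies in
$\supp g$, so it meets $\{g>0\}$. Thus $fg\not\equiv0$, and Proposition
\ref{prop-prob}(i) gives $p_\hbar(f,g)>\hbar^m$ for small $\hbar$.
\end{proof}

Fix such an $\hbar$ from now on. As $\lambda a<b/\lambda$, we get an inclusion
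$\iota:Q_a\hookrightarrow Q_b$.

\subsection{From the phase space to the complexes and back}

Realize both complexes in $\R^Z$ in the standard way: a probability vector
$y=(y_z)$ lies in $Q_s$ exactly when
$$\sigma(y):=\{z\in Z:\;y_z>0\}$$
is a simplex of $Q_s$.

For $x\in M$, let $\varphi(x)$ be the probability vector whose $z$-th
coordinate is proportional to $\max\{0,\,r/2-d(x,z)\}$. These numbers do not all
vanish, so $\varphi$ is well defined and continuous, and
\begin{equation}\label{eq-phi}
\sigma(\varphi(x))\subset B(x,r/2)\;.
\end{equation}
Hence $\diam\sigma(\varphi(x))<r<a/\lambda$, and by Proposition \ref{prop-size}
we have a map $\varphi:M\to Q_a$.

For $d(x,x')<4r'$, let $\gamma_t(x,x')$, $t\in[0,1]$, be the constant speed
minimal geodesic from $x$ to $x'$. Being unique, it depends continuously on
$(t,x,x')$.

\begin{prop}\label{prop-psi}
There is a continuous map $\psi:Q_b\to M$ such that, for every $y\in Q_b$ and
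every ball $B\subset M$ of radius at most $4r'$,
\begin{equation}\label{eq-psi}
\sigma(y)\subset B\;\;\Longrightarrow\;\;\psi(y)\in B\;.
\end{equation}
\end{prop}

\begin{proof}
Send each vertex to the corresponding point of $Z$, and proceed by induction on
skeleta. Let $\Delta$ be a simplex of positive dimension, with vertex set
$\sigma$ and barycenter $c$. Suppose that $\psi$ is defined and satisfies
\eqref{eq-psi} on $\partial\Delta$. Pick $z\in\sigma$. Since
$\diam\sigma<\lambda b<4r'$, the ball $B(z,4r')$ contains $\sigma$, and hence
contains $\psi(\partial\Delta)$. So
$$\psi\bigl((1-t)c+ty\bigr):=\gamma_t\bigl(z,\psi(y)\bigr)\;,\qquad
y\in\partial\Delta,\;\;t\in[0,1]\;,$$
is a continuous extension to $\Delta$. A ball of radius at most $4r'$ that
contains $\sigma$ contains $z$ and $\psi(\partial\Delta)$, and therefore, being
convex, all of $\psi(\Delta)$. This is \eqref{eq-psi} for the interior points
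of $\Delta$.
\end{proof}

\subsection{The round trips}

\noindent
{\bf Proof of Theorem \ref{thm-main}:}
Let $x\in M$. By \eqref{eq-phi} and \eqref{eq-psi}, the point
$\psi(\varphi(x))$ lies in $B(x,r/2)$. The homotopy
$\gamma_t(x,\psi(\varphi(x)))$ shows that
\begin{equation}\label{eq-first}
\psi\,\iota\,\varphi\simeq\id_M\;.
\end{equation}

Now let $y\in Q_a$ and put $y'=\varphi(\psi(y))\in Q_a$. For every
$z\in\sigma(y)$ we have $\sigma(y)\subset B(z,\lambda a)$ by Proposition
\ref{prop-size}, so $d(z,\psi(y))<\lambda a$ by \eqref{eq-psi}. For every
$w\in\sigma(y')$ we have $d(\psi(y),w)<r/2$ by \eqref{eq-phi}. Each of the sets
$\sigma(y)$, $\sigma(y')$ has diameter less than $\lambda a$, so
$$\diam\bigl(\sigma(y)\cup\sigma(y')\bigr)<\lambda a+r/2\leq b/\lambda\;.$$
By Proposition \ref{prop-size}, $y$ and $y'$ lie in a common simplex of $Q_b$.
The homotopy $(1-t)y+ty'$ therefore stays in $Q_b$, and
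\begin{equation}\label{eq-second}
\iota\simeq\iota\,\varphi\,\psi\,\iota\;.
\end{equation}

By \eqref{eq-first}, the map $\iota_*\varphi_*:H(M)\to H(Q_b)$ is injective. Its
image is contained in the image of $\iota_*$, and by \eqref{eq-second} the two
images coincide.
\qed

\subsection{Discussion: where did the nerve theorem go?}\label{subsec-nerve}

We know of no published proof of the theorem other than the one in \cite{P}.
The shortest one that we can assemble from the literature uses the sandwich
argument of Chazal and Oudot \cite{CO}, see also \cite{CGOS}. Let $N_t$ be the
nerve of the cover $\{B(z,t)\}_{z\in Z}$. If $b/a\geq2\lambda^2$, Proposition
\ref{prop-size} gives
$$N_{r/2}\subset Q_a\subset N_{\lambda a}\subset Q_b\subset N_{\lambda b}\;.$$
By the functorial nerve theorem, the three nerves are homotopy equivalent to
$M$, compatibly with the inclusions. A diagram chase then finishes the proof.

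That argument already avoids barcodes, but it leaves the topological work to
the functorial nerve theorem. To prove the latter one needs maps in both
directions between $M$ and a nerve, a homotopy in $M$, a homotopy \emph{inside
the same nerve}, and compatibility with inclusions. This is done with an
auxiliary blow-up space, or with barycentric subdivision and carriers, see
\cite{BKRR}. In our proof the second homotopy is allowed to leave $Q_a$ and move
through $Q_b$, so it is a straight line. No compatibility has to be checked,
since there is only one $\varphi$ and one $\psi$. We never show that any complex
is homotopy equivalent to $M$.

\section{Registration: the estimates}\label{sec-quant}

Let $(e_i)$ be an orthonormal basis of $\Hilb_\hbar$, and let
$K_\hbar(x,y)=\sum_i e_i(x)\otimes\overline{e_i(y)}$ be the Bergman kernel. The
construction of the spaces $\Hilb_\hbar$ provides the following estimates. See
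\cite[Theorem 1.1]{Ch}, and the remark after that theorem for holomorphic
sections on K\"ahler manifolds.

\begin{itemize}
\item {\bf (on the diagonal)} $(2\pi\hbar)^nK_\hbar(x,x)\to1$ uniformly on $M$ as
$\hbar\to0$;
\item {\bf (off the diagonal)} $|K_\hbar(x,y)|=\bigo(\hbar^\infty)$ uniformly on
every compact subset of $\{(x,y):\;x\neq y\}$.
\end{itemize}

\noindent
{\bf Proof of Proposition \ref{prop-prob}:}
(i) By \eqref{eq-toeplitz}, $\tr T_\hbar(h)=\int_Mh(x)K_\hbar(x,x)\,d\nu(x)$ for
every smooth $h$. For $h=1$ this trace is $\dim\Hilb_\hbar$. The diagonal
estimate thus gives $\tau(T_\hbar(h))\to\int_Mh\,d\mu$.

Put $F=T_\hbar(f)$, $G=T_\hbar(g)$ and $A=T_\hbar(fg)$. Since
$0\leq fg\leq\min(f,g)$, formula \eqref{eq-toeplitz} shows that $0\leq A\leq F$
and $A\leq G$. A product of two non-negative operators has non-negative trace.
Together with the Cauchy-Schwarz inequality, this gives
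$$p_\hbar(f,g)=\tau(FG)\geq\tau(AG)\geq\tau(A^2)\geq\tau(A)^2
\;\longrightarrow\;\Bigl(\int_Mfg\,d\mu\Bigr)^2>0\;.$$

(ii) By \eqref{eq-toeplitz},
$$\tr(FG)=\sum_{i,j}\langle Fe_i,e_j\rangle\langle Ge_j,e_i\rangle
=\iint f(x)g(y)\,|K_\hbar(x,y)|^2\,d\nu(x)\,d\nu(y)\;.$$
The compact set $\supp f\times\supp g$ misses the diagonal, so the integral is
$\bigo(\hbar^\infty)$. Dividing by $\dim\Hilb_\hbar\geq1$ preserves this bound.
\qed

\section{Related work and further remarks}\label{sec-disc}

The registration model and the theorem, apart from the weaker hypotheses, are
due to Polterovich \cite{P}. Proposition \ref{prop-prob}(ii) appears there as
well, and the double integral formula for the trace is used in Charles's
appendix to that paper. Proposition \ref{prop-size} is the quantum counterpart
of the comparison in \cite{P} between the classical and Vietoris-Rips
complexes. Making the comparison directly for $Q_s$ is what removes
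$(\clubsuit)$ and $(\diamondsuit)$.

The topological ingredients have a long history. Mapping a space to a complex
by a partition of unity, and returning by extension over simplices, is the
method of Grove and Petersen \cite{GP} and Petersen \cite{Pe} in their finiteness
theorems. The map $\psi$ is a variant of the geodesic cone map of Hausmann
\cite{Ha}. Adamaszek, Adams and Frick \cite{AAF} combine a center of mass with a
linear homotopy in their study of the Vietoris-Rips thickening of a whole
manifold. Recovering homology from a nested pair of Vietoris-Rips complexes goes
back to \cite{CO}, and \cite[Section 5.3]{PRSZ} gives a textbook account. Fasy,
Komendarczyk, Majhi and Wenk \cite{FKMW} also treat general coefficients and
homotopy groups, using Hausmann's theorem as an input. Latschev \cite{La}
recovers the homotopy type from a single Vietoris-Rips complex, and Komendarczyk
\cite{Ko} does so with explicit homotopy inverses. Such single-scale results
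require the complex to follow the metric closely, whereas the distortion
$\lambda$ above may be large.

It is asked in \cite{P} whether the homotopy type of $M$ can be detected for
general partitions of unity. Relations \eqref{eq-first} and \eqref{eq-second}
show that the pair $Q_a\subset Q_b$ determines it. Indeed, suppose that a space
$M'$ and maps $\varphi':M'\to Q_a$, $\psi':Q_b\to M'$ satisfy the same two
relations. Then
$$(\psi\iota\varphi')(\psi'\iota\varphi)
=\psi\,(\iota\varphi'\psi'\iota)\,\varphi\simeq\psi\iota\varphi\simeq\id_M\;,$$
and symmetrically $(\psi'\iota\varphi)(\psi\iota\varphi')\simeq\id_{M'}$. So two
phase spaces that yield the same pair of complexes, for $\hbar$ small enough
for Proposition \ref{prop-size} to hold, are homotopy equivalent. This is only a
uniqueness statement. We leave open how to build a finite model of $M$
efficiently from the pair.

\end{document}
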